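# Which sets are sets of scales? A classification by groups of Baumslag–Solitar type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elder and Willis computed the set of values of the scale function on the completion of a Baumslag–Solitar group. We determine all sets of scale values of totally disconnected locally compact groups, of compactly generated ones, and of closed cocompact automorphism groups of the $d$-regular tree. In the last two cases every possible set is realised by the completion of a generalised Baumslag–Solitar group of countable rank. In each finite rank $r\ge4$ we characterise the possible sets up to one auxiliary prime. In particular, the set of scales can be non-recursive.

## 1. Introduction

The *scale* of an element $g$ of a totally disconnected locally compact (t.d.l.c.) group $G$ is
$$s(g)=\min_U\,[U:U\cap g^{-1}Ug],$$
where $U$ ranges over the compact open subgroups. We call $s(G)$ the *scale set* of $G$.

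A set $S$ of positive integers is *power-closed* if $1\in S$ and $n^j\in S$ for all $n\in S$ and $j\ge1$. We write $\pi(S)$ for the set of primes dividing some member of $S$, and $\nu_p$ for the $p$-adic valuation.

A *generalised Baumslag–Solitar (GBS) group of rank* $r\in\{1,2,\dots,\aleph_0\}$ is the fundamental group of a finite connected graph of groups in which all vertex and edge groups are free abelian of rank $r$ and all edge inclusions have finite index. Its *completion* is the closure of its image in the automorphism group of the Bass–Serre tree.

### Previous results

Elder and Willis [EW] proved that the completion $G_{m,n}$ of $\mathrm{BS}(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$ has scale set
$$\Big\{\Big(\tfrac{\operatorname{lcm}(m,n)}{|m|}\Big)^j,\ \Big(\tfrac{\operatorname{lcm}(m,n)}{|n|}\Big)^j : j\ge0\Big\}.\tag{1}$$

Completions of rank-one GBS groups were later studied by Mukohara [Mu]. Scales have also been computed for $p$-adic Lie groups and groups built from them [G1, G2], for partial direct products [KW], and for several families of groups acting on trees [Ba, By, PC]. Bhattacharjee and Macpherson [BM] constructed a compactly generated group with scale set $\{1\}$ and no compact open normal subgroup.

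There are three known general restrictions on scale sets.

* A scale set is power-closed [W1].
* If $G$ is compactly generated, then $\pi(s(G))$ is finite [W3].
* For a closed group of automorphisms of the $d$-regular tree $T_d$, all primes involved are less than $d$. This is standard (cf. [Ba]), and we reprove it in Section 4.

### New results

We show that there are no other restrictions.

**Theorem A.** *Let $S$ be a set of positive integers.*

1. *$S$ is the scale set of a t.d.l.c. group if and only if it is power-closed.*
2. *$S$ is the scale set of a compactly generated t.d.l.c. group if and only if it is power-closed and $\pi(S)$ is finite. In that case $S$ is the scale set of the completion of a finitely generated GBS group of rank $\aleph_0$ with two stable letters,*
$$\langle A,t_1,t_2\mid t_ixt_i^{-1}=\varphi_i(x)\ \ (x\in A_i,\ i=1,2)\rangle .$$
3. *For $d\ge3$, $S$ is the scale set of a closed subgroup of $\operatorname{Aut}(T_d)$ with finitely many vertex orbits if and only if it is power-closed and every prime in $\pi(S)$ is less than $d$. The group can again be taken to be the completion of a GBS group of rank $\aleph_0$.*

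Thus continuum many scale sets occur already on the cubic tree. There are only countably many GBS groups of finite rank, so infinite rank is needed in Theorem A. In finite rank we prove the following effective analogue.

**Theorem B.** *Fix a prime $q$ and an integer $r\ge4$. For a set $S$ of positive integers prime to $q$, the following are equivalent.*

1. *$S=\{n\in s(G): q\nmid n\}$ for the completion $G$ of some GBS group of rank $r$.*
2. *$S$ is power-closed and recursively enumerable, and $\pi(S)$ is finite.*

*In particular, there is a GBS group of rank $4$, necessarily finitely presented, whose completion has a non-recursive scale set.*

The auxiliary prime $q$ cannot be dropped (Proposition 9). Ranks $2$ and $3$ are left open. To my knowledge Theorems A and B are new, apart from their necessity assertions.

We also give the scale formula in every finite rank (Proposition 2). It contains (1), but it is essentially Glöckner's eigenvalue formula [G1], and I do not claim it as new.

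The proof of Theorem A builds on two earlier ideas: passing from permutations to t.d.l.c. groups [KW], and constructing actions of free groups by finite approximation [BM]. The new step is a surgery that prescribes all infinite orbits of all elements of a free group at once. The proof of Theorem B uses Mihailova's fibre product [Mi].

Besides Bass–Serre theory [Se], we use the following published results.

* **(F1)** [W1, W2] The scale is continuous, and $s(g^j)=s(g)^j$ for $j\ge0$.
* **(F2)** [Mö, Theorem 7.7] For every compact open subgroup $U$, $s(g)=\lim_{j\to\infty}[U:U\cap g^{-j}Ug^j]^{1/j}$.
* **(F3)** [W3] If $G$ is compactly generated, then $\pi(s(G))$ is finite.
* **(F4)** [OS, Theorem 1.2] Every finitely generated group $Q_1$ with a recursively enumerable set of defining relations embeds in a finitely presented group $Q$ so that elements of $Q_1$ that are conjugate in $Q$ are conjugate in $Q_1$.

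## 2. Computing scales

Let a group $\Gamma$ act on a countable set $\Omega$ so that all orbits of all point stabilisers are finite. The closure $G$ of its image in $\operatorname{Sym}(\Omega)$ is a t.d.l.c. group with compact open point stabilisers. For $\gamma\in\Gamma$, write $s(\gamma)$ for the scale of its image. By density and (F1), $s(G)=s(\Gamma)$.

Let $A=\Gamma_\omega$ be a point stabiliser. Its image is dense in $G_\omega$, so $A$ and $G_\omega$ have the same orbits. Hence (F2) gives
$$s(\gamma)=\lim_{j\to\infty}[A:A\cap\gamma^{-j}A\gamma^j]^{1/j}.\tag{2}$$

Suppose that $A$ is torsion-free abelian, and put $V=A\otimes\mathbb Q$. The map $x\mapsto\gamma x\gamma^{-1}$ on the finite-index subgroup $A\cap\gamma^{-1}A\gamma$ extends uniquely to an element $\rho(\gamma)\in\mathrm{GL}(V)$. The resulting map $\rho$ is a homomorphism.

**Lemma 1.** *Let $g=\rho(\gamma)$. Suppose that $A\cap\gamma^{-1}A\gamma$ has a finite-index subgroup $L$ with $[L:L\cap g^{-j}L]=\sigma^j$ for all $j\ge1$. Then $s(\gamma)=\sigma$.*

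*Proof.* Put $i_j=[L:L\cap\gamma^{-j}L\gamma^j]$. We have
$$L\cap\gamma^{-j}L\gamma^j\subseteq L\cap g^{-j}L,$$
with equality for $j=1$ because $L\subseteq A\cap\gamma^{-1}A\gamma$. So $i_j\ge\sigma^j$ and $i_1=\sigma$. Since $i_{j+k}\le i_ji_k$, it follows that $i_j=\sigma^j$. The index in (2) lies between $i_j/[A:L]$ and $i_j[A:L]$, which gives the result. ∎

For $g\in\mathrm{GL}_r(\mathbb Q)$, let $D(g)$ be the least common denominator of the coefficients of its monic characteristic polynomial. By Gauss's lemma,
$$D(g)=\prod_p\prod_{\lambda}\max(1,|\lambda|_p),\tag{3}$$
where $\lambda$ runs over the eigenvalues of $g$ in $\overline{\mathbb Q}_p$, with multiplicity. In particular $D(g\oplus h)=D(g)D(h)$.

**Proposition 2.** *If $A\cong\mathbb Z^r$ with $r$ finite, then $s(\gamma)=D(\rho(\gamma))$ for all $\gamma\in\Gamma$. The scale sets of completions of rank-$r$ GBS groups are exactly the sets $D(M)$ with $M\le\mathrm{GL}_r(\mathbb Q)$ finitely generated.*

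*Proof.* Let $g=\rho(\gamma)$. For each prime $p$, decompose $V\otimes\mathbb Q_p=V_p^+\oplus V_p^-$ into $g$-invariant subspaces on which the eigenvalues have absolute value $>1$ and $\le1$ respectively.

The maps $g^{-1}|V_p^+$ and $g|V_p^-$ have integral characteristic polynomials. So there are $\mathbb Z_p$-lattices $L_p^\pm\subset V_p^\pm$ with $g^{-1}L_p^+\subseteq L_p^+$ and $gL_p^-\subseteq L_p^-$. For $L_p=L_p^+\oplus L_p^-$ we get
$$[L_p:L_p\cap g^{-j}L_p]=[L_p^+:g^{-j}L_p^+]=|\det(g|V_p^+)|_p^{\,j}.$$

For all but finitely many $p$, the map $g$ stabilises $A\otimes\mathbb Z_p$, and we take this lattice as $L_p$. There is then a $\mathbb Z$-lattice $L\subset V$ with completions $L_p$. By (3), $[L:L\cap g^{-j}L]=D(g)^j$. A nonzero integer multiple of $L$ lies in $A\cap\gamma^{-1}A\gamma$, so Lemma 1 gives $s(\gamma)=D(g)$.

A GBS group of finite rank is finitely generated, and hence so is $\rho(\Gamma)$. Conversely, let $M=\langle g_1,\dots,g_k\rangle$. Then $M=\rho(\Gamma)$ for
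$$\Gamma=\langle\mathbb Z^r,t_1,\dots,t_k\mid t_ixt_i^{-1}=g_ix\ \ (x\in\mathbb Z^r\cap g_i^{-1}\mathbb Z^r)\rangle.\qquad∎$$

In rank one, the scale sets are therefore the sets of denominators of finitely generated subgroups of $\mathbb Q^\times$. The subgroup $\langle n/m\rangle$ gives (1).

## 3. Actions of free groups with prescribed infinite orbits

Fix a power-closed set $S$ and a nonempty set of primes $P\supseteq\pi(S)$. Let $F$ be free on letters $a$ and $b_p$ ($p\in P$), with the following convention:

* if $P$ is finite, all the $b_p$ are the same letter $b$, so $F$ has rank two;
* if $P$ is infinite, the $b_p$ are distinct.

In this section $F$ acts on the right.

Suppose that the points of an $F$-set are coloured white and black, and let $f\in F$. An infinite orbit $\{xf^i\}$ is *outgoing* if $xf^i$ is white for $i\ll0$ and black for $i\gg0$. It is *incoming* if the reverse holds.

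**Proposition 3.** *There are countably infinite coloured $F$-sets $X_p$ ($p\in P$) with the following properties.*

1. *On $X_p$, the letter $b_p$ changes the colour of exactly two points, and every $F$-orbit contains one of these points. All other basis letters preserve colours.*
2. *For each $f\in F$ there is an integer $\tau_p(f)\ge0$ such that $f$ has $\tau_p(f)$ outgoing orbits, $\tau_p(f)$ incoming orbits and no other infinite orbit on $X_p$.*
3. *The function $\sigma(f)=\prod_{p\in P}p^{\tau_p(f)}$ has image $S$.*

The product in (3) is finite, because $\tau_p(f)=0$ unless $b_p^{\pm1}$ occurs in $f$. The proof occupies the rest of this section. In 3.1–3.4 the prime $p$ is fixed.

### 3.1 Switches

Let $X_p=F\times\{0,1\}$, with $F\times\{0\}$ white and $F\times\{1\}$ black. We view an action as a graph with an edge from $x$ to $x\cdot y$ labelled $y$, for each basis letter $y$. Traversing this edge backwards reads $y^{-1}$. The edges of the action by right multiplication are called *standard*. They form two trees.

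To *switch* two distinct edges with the same label is to exchange their terminal vertices. The result is again an action. Switching two standard edges produces two non-standard ones.

The *initial action* is obtained from right multiplication by switching the $b_p$-edges that start at $(1,0)$ and $(1,1)$. We call the two new edges the *bridges*.

The *guard path* is the bi-infinite path in the initial action labelled
$$\cdots a^3b_p\,a^2b_p\,a\;\mathbf{b_p}\;a\,b_pa^2\,b_pa^3\cdots,$$
whose middle edge is the bridge from white to black. Its two halves are geodesic rays in the standard trees, and their labels are not eventually periodic.

An action is *admissible* if it arises from the initial action by finitely many switches, each involving two standard edges of the same colour that are not on the guard path. In an admissible action:

* all but finitely many edges are standard;
* the guard path is present;
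* the bridges are the only edges joining different colours.

Throughout 3.2–3.4 the action is admissible.

### 3.2 Tracks

A *root* is a nonempty cyclically reduced word that is not a proper power. Two roots are *equivalent* if one is a cyclic permutation of the other or of its inverse.

Let $w$ be a root. Each $\langle w\rangle$-orbit determines a *$w$-track*, the path that joins each point $x$ of the orbit to $xw$ by reading $w$. A finite orbit gives a *closed* track, which we traverse once. An infinite orbit gives a bi-infinite track, called a *line*.

Given an edge $e$ and a position in $w$ whose letter is the label of $e$ or its inverse, there is exactly one point $x$ such that the path from $x$ labelled $w$ traverses $e$ at that position. This has two consequences.

First, a line traverses each edge at most $|w|$ times, so it makes only finitely many traversals of non-standard edges. It therefore consists of a finite part, a backward *tail* and a forward *tail*, where each tail is a geodesic ray in a standard tree.

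Second:

**(∗)** *The $w$-tracks together cross bridges exactly $k$ times from white to black and $k$ times from black to white, where $k$ is the number of letters $b_p^{\pm1}$ in $w$.*

Call a track *essential* if it crosses a bridge. By (∗) there are finitely many essential $w$-tracks. A closed track, or a line whose tails have the same colour, crosses equally often in both directions. So (∗) also shows that $w$ has equally many outgoing and incoming lines.

**Lemma 4.** *Let $\mathcal T$ be a finite set of tracks whose roots are pairwise equal or inequivalent. On each tail of a line in $\mathcal T$, all but finitely many edges are off the guard path and are traversed exactly once in total by the members of $\mathcal T$.*

*Proof.* Two geodesic rays in a tree that share infinitely many edges eventually coincide. Read outwards, a tail of a $w$-line has periodic label with primitive period $w^{\epsilon}$, where $\epsilon=\pm1$. So it shares only finitely many edges with the guard path.

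Suppose that it eventually coincides with a tail of a line in $\mathcal T$ whose period is $w'^{\epsilon'}$. Then $w^\epsilon$ is a cyclic permutation of $w'^{\epsilon'}$, so $w=w'$. Also $\epsilon=\epsilon'$, since no nontrivial element of a free group is conjugate to its inverse. As $w$ is not a proper power, the two decompositions of the common ray into copies of $w^\epsilon$ agree. The two orbits therefore share a point, and the two tails are the same tail of the same line.

Thus distinct tails share only finitely many edges. The remaining parts of the members of $\mathcal T$ are finite, and the lemma follows. ∎

### 3.3 Splicing and settling

Let $\mathcal T$ be as in Lemma 4. Let $\lambda,\mu\in\mathcal T$ be $w$-lines, possibly equal, such that the forward tail of $\lambda$ and the backward tail of $\mu$ have the same colour.

Take an edge $e$ far forward on $\lambda$ and an edge $e'$ far backward on $\mu$, each traversed as the first letter of a copy of $w$. By Lemma 4 we may assume that $e$ and $e'$ are distinct, standard and off the guard path, and that members of $\mathcal T$ traverse them at no other time.

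Switch $e$ and $e'$. We call this *splicing* $\lambda$ to $\mu$. The new action is admissible, and every member of $\mathcal T\setminus\{\lambda,\mu\}$ is still a track.

Whether the first letter of $w$ is a basis letter or an inverse, a track that follows $\lambda$ up to $e$ now continues along the part of $\mu$ after $e'$. So there are two cases.

* If $\lambda\ne\mu$, we obtain a line with the backward tail of $\lambda$ and the forward tail of $\mu$.
* If $\lambda=\mu$, we obtain a closed track.

By taking $e,e'$ far enough out, we can make this new track contain any prescribed finite parts of $\lambda$ and $\mu$. We always include all their bridge crossings. If $\mathcal T$ contained all essential $w$-tracks, then (∗) shows that every essential $w$-track of the new action is either the new track or a member of $\mathcal T\setminus\{\lambda,\mu\}$.

Now suppose that finitely many tracks, with pairwise equal or inequivalent roots, have been declared *protected*. Let $w$ be a root inequivalent to all of their roots. Suppose that $w$ has $\tau$ outgoing lines, and let $0\le k\le\tau$. We *settle $w$ at $k$* by the following steps. In each splice, $\mathcal T$ consists of the protected tracks and the current essential $w$-tracks.

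1. Splice an outgoing line to an incoming line, $\tau-k$ times. Each such splice replaces these two essential tracks by one line with two white tails.
2. Splice to itself every essential $w$-line whose tails have the same colour.
3. Declare all essential $w$-tracks protected.

Afterwards the essential $w$-tracks are $k$ outgoing lines, $k$ incoming lines and finitely many closed tracks. All previously protected tracks have survived. By (∗), no further essential $w$-track can appear as long as the protected tracks survive.

### 3.4 Roots with many outgoing lines

**Lemma 5.** *For each admissible action on $X_p$ there is a positive word $u_p$ such that every positive root containing $k$ disjoint occurrences of $u_p$ has at least $k$ outgoing lines.*

*Proof.* The half-trees lying beyond successive edges of a geodesic ray are nested and have empty intersection. So the guard path has a finite subpath $\delta$, containing its bridge in the interior, such that the two standard half-trees beyond the ends of $\delta$ contain no endpoint of a non-standard edge. Let $u_p$ be the label of $\delta$.

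An occurrence of $u_p$ in a positive root $w$ determines a $w$-track that runs along $\delta$ while reading that occurrence. Its label is reduced, so outside $\delta$ it goes to infinity in the two half-trees. It is thus an outgoing line that crosses a bridge exactly once. Different occurrences give crossings at different positions of $w$, and hence different lines. ∎

### 3.5 Proof of Proposition 3

Enumerate all roots and all points of $X=\bigsqcup_pX_p$. Start with the initial action on each $X_p$. At stage $n=1,2,\dots$ do the following.

**(a)** If $n\in S$ and $n>1$, take the words $u_p$ of Lemma 5 for the current actions, choose $p_0\in P$, and put
$$w=\Big(\prod_{p\mid n}u_p^{\nu_p(n)}\Big)\,b_{p_0}a^Nb_{p_0}.$$
For large $N$, this positive word has a unique longest cyclic run of the letter $a$, so it is a root. For large $N$ it is also longer than every root settled so far. By Lemma 5 we can settle $w$ at $\nu_p(n)$ in each $X_p$, and we do so.

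**(b)** If the $n$-th root is inequivalent to all settled roots, settle it at $0$ in each $X_p$.

**(c)** For each settled root $w$ and each of the first $n$ points $x\in X$, in turn, consider the $w$-track determined by the orbit of $x$. If it is unprotected, then it is not essential, so it is monochromatic. If it is moreover a line, splice it to itself so that $x$ acquires a finite orbit; here $\mathcal T$ consists of this line and the protected tracks. Then protect the track of $x$.

Each stage makes finitely many switches and protects finitely many tracks. No protected track is ever destroyed.

Non-standard edges are never removed. So for every point $x$ and every letter or inverse letter $y$, the value $x\cdot y$ changes at most once. The actions therefore converge pointwise to an action of $F$. In this limit action all protected tracks are still tracks, and the bridges are still the only edges joining different colours.

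Let $w$ be a root settled at $k$ in $X_p$. By (c), every $w$-track of the limit action is protected at some stage. Hence $w$ has $k$ outgoing orbits, $k$ incoming orbits and no other infinite orbit on $X_p$.

By (b), every $f\ne1$ has the form $h^{-1}w^mh$ with $w$ settled and $m\ne0$. Each infinite $w$-orbit splits into $|m|$ orbits of $w^m$, and $h$ changes the colour of only finitely many points. So assertion (2) holds with $\tau_p(f)=|m|\tau_p(w)$, and $\sigma(f)=\sigma(w)^{|m|}$. For $f=1$ it holds with $\tau_p(1)=0$.

The values of $\sigma$ on settled roots lie in $S$ and include all of $S\setminus\{1\}$. Since $S$ is power-closed, assertion (3) follows.

Finally, discard the $F$-orbits that contain no bridge. This gives assertion (1) and does not affect (2) or (3). Each $X_p$ remains infinite, since it contains the guard path. ∎

## 4. Proof of Theorem A

### Necessity

Necessity in parts (1) and (2) follows from (F1) and (F3).

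For part (3), let $G\le\operatorname{Aut}(T_d)$ be closed and let $g\in G$. If $g^2$ fixes a vertex, then $s(g)=1$. Otherwise $g$ has an axis $(v_i)_{i\in\mathbb Z}$, indexed so that $g^{-1}v_i=v_{i+\ell}$ with $\ell\geq1$. Let $G_{[i,k]}$ be the pointwise stabiliser of $v_i,\dots,v_k$. Then
$$[G_{v_0}:G_{v_0}\cap g^{-j}G_{v_0}g^j]=c_0c_1\cdots c_{j-1},\qquad c_i=[G_{[-i\ell,0]}:G_{[-i\ell,\ell]}].$$

The number $c_i$ is the size of the $G_{[-i\ell,0]}$-orbit of $v_\ell$, so it is non-increasing in $i$. By (F2) it equals $s(g)$ for large $i$. For $i\ge1$ it is the product of the $\ell$ indices $[G_{[-i\ell,k]}:G_{[-i\ell,k+1]}]$ with $0\le k<\ell$, each of which is at most $d-1$. So every prime divisor of $s(g)$ is less than $d$.

### From permutations to graphs of groups

Let $S$ be power-closed. Take $P=\pi(S)\cup\{2\}$, and let $X=\bigsqcup_p X_p$ be given by Proposition 3. Write $p(x)=p$ for $x\in X_p$.

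Let $Y$ be the set of white points. Let $\mathcal W$ be the family of subsets of $X$ that differ from $Y$ in finitely many points. This family is $F$-invariant and closed under finite intersections.

Let $F$ act on $V=\bigoplus_{x\in X}\mathbb Qe_x$ on the left by $fe_x=e_{xf^{-1}}$. For $W\in\mathcal W$ put
$$A(W)=\bigoplus_{x\in W}\mathbb Ze_x\ \oplus\ \bigoplus_{x\notin W}p(x)\mathbb Ze_x .$$
This group is free abelian of rank $\aleph_0$. For $W,W'\in\mathcal W$ we have
$$f^{-1}A(W)=A(Wf),\qquad A(W)\cap A(W')=A(W\cap W'),$$
$$[A(W):A(W\cap W')]=\prod_{x\in W\setminus W'}p(x).$$

Let $\Theta$ be a countable connected graph with base vertex $v_0$. Assign a set $W_v\in\mathcal W$ to each vertex, with $W_{v_0}=Y$. Assign a label $f_e\in F$ to each oriented edge, with $f_{\bar e}=f_e^{-1}$.

These data define a graph of groups. The group at $v$ is $A(W_v)$. The group of an edge $e$ from $v$ to $v'$ is $A(W_v)\cap f_e^{-1}A(W_{v'})$. It maps to $A(W_v)$ by inclusion and to $A(W_{v'})$ by $f_e$, and both images have finite index.

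Let $\Gamma$ be the fundamental group. The stabilisers of vertices of its Bass–Serre tree are commensurable. So Section 2 applies, with $A=A(Y)$, and yields a t.d.l.c. group $G(\Theta)$.

**Lemma 6.** *If every element of $F$ is the composite of the labels along some closed path at $v_0$, then $G(\Theta)$ has scale set $S$.*

*Proof.* An element $\gamma\in\Gamma$ is represented by a closed path at $v_0$ interspersed with elements of vertex groups. The vertex groups are abelian. So conjugation by $\gamma$ applies the edge labels successively to an element of $A$, provided that its successive images lie in the corresponding edge groups.

The elements satisfying this proviso form a subgroup $A(W_0)$, where $W_0\subseteq Y$ is a finite intersection of members of $\mathcal W$. Thus $A(W_0)\subseteq A\cap\gamma^{-1}A\gamma$, and $\rho(\gamma)$ is given by the composite $f\in F$ of the labels. By hypothesis every $f\in F$ occurs in this way.

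Since $W_0\triangle W_0f$ is finite, only finitely many $\langle f\rangle$-orbits meet both $W_0$ and its complement. Remove from $W_0$ all points of those among them that are finite.

By Proposition 3(2), $f$ has finitely many infinite orbits, each outgoing or incoming. Remove finitely many further points, so that what remains of each infinite orbit is a ray:

* $\{xf^i:i\le0\}$ if the orbit is outgoing;
* $\{xf^i:i\ge0\}$ if it is incoming.

Call the resulting set $W$. It belongs to $\mathcal W$. For $j\ge1$, the set $W\setminus Wf^j$ consists of exactly $j$ points from each incoming orbit. Hence
$$[A(W):A(W)\cap f^{-j}A(W)]=\sigma(f)^j .$$
Lemma 1 with $L=A(W)$ gives $s(\gamma)=\sigma(f)$. Now apply Proposition 3(3). ∎

### Sufficiency in parts (1) and (2)

Let $\Theta$ have one vertex, and one loop labelled by each basis letter of $F$. Lemma 6 proves part (1).

If $\pi(S)$ is finite, there are two loops, so $\Gamma$ has the form stated in part (2). The group $A$ has the basis $(\varepsilon_x)$, where $\varepsilon_x=e_x$ for white $x$ and $\varepsilon_x=p(x)e_x$ for black $x$.

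If an edge of $X$ joins two points $x,x'$ of the same colour, then $\varepsilon_x$ and $\varepsilon_{x'}$ are conjugate by a stable letter. By Proposition 3(1), every point is joined by a monochromatic path to one of the finitely many endpoints of bridges. Hence $\Gamma$ is finitely generated. The group $G(\Theta)$ is generated by a compact open vertex stabiliser and the two stable letters, so it is compactly generated.

### Sufficiency in part (3)

Now every $p\in P$ is at most $d-1$, and $F=\langle a,b\rangle$. Choose sets
$$Y=W_0,\ W_1,\ \dots,\ W_k=Yb$$
in $\mathcal W$, with consecutive sets differing in at most one point. By repeating terms, arrange that $W_0=W_1=W_2$ and that no two consecutive steps both change the set.

Form a graph from the following pieces:

* a path $v_0,\dots,v_k$ with $W_{v_i}=W_i$ and all labels equal to $1$;
* an edge from $v_k$ to $v_0$ labelled $b$;
* a vertex $v'$ with $W_{v'}=Y$, joined to $v_0$ by an edge labelled $1$ and carrying a loop labelled $a$.

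The edges labelled $a$ and $b$ have index $1$ at both ends, because $Ya=Y$ and $W_k=Yb$. An edge labelled $1$ has indices $(1,1)$ if the sets at its ends agree. Otherwise its indices are $1$ and some $p\in P$.

Let $\deg v$ be the sum of the indices at $v$. This is the degree of the vertices above $v$ in the Bass–Serre tree. We have $\deg v_0=\deg v'=3$ and $\deg v_1=2$. Every other degree is at most $1+\max P\le d$.

Let $\Theta$ consist of two copies of this graph, with each vertex $v$ joined to its twin by $d-\deg v$ edges labelled $1$. These new edges have indices $(1,1)$. The graph $\Theta$ is finite, and it is connected because $\deg v_1<d$. Its Bass–Serre tree is $T_d$. Closed paths at $v_0$ give the labels $a$ and $b$, so Lemma 6 completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

If $M\le\mathrm{GL}_r(\mathbb Q)$ is finitely generated, then $D(M)$ is recursively enumerable. So (1) implies (2), by Proposition 2, (F1) and (F3).

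For the converse, let $S$ satisfy (2) and put $P=\pi(S)$. The notation of Sections 3 and 4 is no longer in force. We first encode $S$ in conjugacy in a finitely presented group.

**Lemma 7.** *There is a finitely presented group $Q$ with elements $a_p$ ($p\in P$) and $b$ such that, for all $k\ge0$ and $p_1,\dots,p_k\in P$,*
$$a_{p_1}\cdots a_{p_k}\ \text{is conjugate to } b^j\text{ for some }j\ge0\iff p_1\cdots p_k\in S.$$

*Proof.* Let $Q_0$ be free abelian on the $a_p$ and $b$. For $n$ with all prime factors in $P$, put $z_n=\prod_pa_p^{\nu_p(n)}$.

Let $K=Q_0*\langle c\rangle$, with $c$ of infinite order. The normal closure $N$ of $Q_0$ in $K$ is the free product of the groups $c^{-i}Q_0c^i$ for $i\in\mathbb Z$. Hence the subgroups
$$E=\langle c^{-n}z_nc^n:n\in S\setminus\{1\}\rangle,\qquad E'=\langle c^{-n}bc^n:n\in S\setminus\{1\}\rangle$$
are free on the listed generators. We can therefore form the HNN extension
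$$Q_1=\langle K,t\mid t\,c^{-n}z_nc^n\,t^{-1}=c^{-n}bc^n\ \ (n\in S\setminus\{1\})\rangle .$$
It is finitely generated and has a recursively enumerable set of defining relations. By (F4) it suffices to prove the stated equivalence in $Q_1$.

We have $z_1=b^0$, and $z_n$ is conjugate to $b$ for $n\in S\setminus\{1\}$. This gives one direction.

Conversely, suppose that $m>1$ and that $z_m$ is conjugate to $b^j$ in $Q_1$. The retraction $K\to Q_0$ killing $c$ shows that these elements are not conjugate in $K$. So $z_m$ fixes both the base vertex of the Bass–Serre tree of $Q_1$ and another vertex. It therefore fixes an edge at the base vertex, so it is conjugate in $K$ into $E$ or $E'$. The retraction rules out $E'$.

Let $y\in E$ be a $K$-conjugate of $z_m$ that is cyclically reduced in the given basis of $E$. Then $y$ is conjugate in $N$ to some $c^{-i}z_mc^i$, and so into a free factor of $N$. Distinct basis elements of $E$ lie in distinct free factors, so $y$ involves only one of them. Thus $y=c^{-n}z_n^kc^n$ for some $n\in S\setminus\{1\}$ and $k\in\mathbb Z$. Retracting gives $m=n^k$, so $k>0$ and $m\in S$. ∎

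Next we show that denominators of $2\times2$ matrices can detect positive words.

**Lemma 8.** *Let $\Phi$ be free on $x_1,\dots,x_\ell$, and let $I\subseteq\{x_1,\dots,x_\ell\}$. For $x\in I$ let $n_x$ be a positive integer prime to $q$. There is a homomorphism $\theta:\Phi\to\mathrm{GL}_2(\mathbb Q)$ with the following properties.*

1. *$D(\theta(y_1\cdots y_k))=n_{y_1}\cdots n_{y_k}$ for all $k\ge0$ and $y_1,\dots,y_k\in I$.*
2. *If $u\in\Phi$ is not conjugate to such a word, then $q\mid D(\theta(u))$.*

*Proof.* Put
$$C_i=\begin{pmatrix}1&iq\\ iq&1+i^2q^2\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z).$$
Let $\xi_{x_i},\xi_{x_i^{-1}}$ be the first and second columns of $C_i$. Let $\eta_{x_i},\eta_{x_i^{-1}}$ be the first and second rows of $C_i^{-1}$.

The columns have slopes $iq$ and $iq+1/(iq)$, which are all distinct. So for letters $y,y'\in\{x_i^{\pm1}\}$, the integer $\eta_y\xi_{y'}$ vanishes only when $y'=y^{-1}$. Since $C_i\equiv1\pmod q$, this integer is prime to $q$ when $y,y'\in I$. Let $\kappa$ be the largest $q$-adic valuation of a nonzero pairing $\eta_y\xi_{y'}$, and fix an integer $m>2\kappa$.

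Define
$$\theta(x_i)=C_i\begin{pmatrix}\alpha_{x_i}&0\\0&q^m\end{pmatrix}C_i^{-1},\qquad \alpha_x=\begin{cases}1/n_x&x\in I,\\ q^{-m}&x\notin I.\end{cases}$$

For (1), put $n=n_{y_1}\cdots n_{y_k}$. Each $n_x\theta(x)$ with $x\in I$ is an integer matrix. So $\theta(y_1\cdots y_k)$ has trace in $\frac1n\mathbb Z$. Its determinant is $q^{mk}/n$, and hence $D(\theta(y_1\cdots y_k))=n$.

For (2), observe that every letter $y\in\{x_i^{\pm1}\}$ satisfies
$$\theta(y)=\alpha_y\,\xi_y\eta_y+\beta_y\,\xi_{y^{-1}}\eta_{y^{-1}}$$
for scalars $\alpha_y,\beta_y$ with
$$\nu_q(\alpha_y)=\begin{cases}0&y\in I,\\-m&y\notin I,\end{cases}\qquad \nu_q(\beta_y)\ge\nu_q(\alpha_y)+m.$$

We may assume that $u=y_1\cdots y_k$ is cyclically reduced and has $h\ge1$ letters outside $I$. Expand $\operatorname{tr}\theta(u)$ into $2^k$ terms. With indices taken modulo $k$, the term that uses only the $\alpha$'s is
$$T=\prod_{i=1}^k\alpha_{y_i}\,(\eta_{y_i}\xi_{y_{i+1}})\ne0.$$

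A term that uses $\beta$ in $j\ge1$ places changes at most $2j$ of the pairings. Each old pairing has valuation at most $\kappa$, and each new pairing is an integer. So the valuation of such a term is at least $\nu_q(T)+j(m-2\kappa)>\nu_q(T)$. Hence $\nu_q(\operatorname{tr}\theta(u))=\nu_q(T)$.

At most $2h$ of the pairings in $T$ are divisible by $q$. Therefore
$$\nu_q(\operatorname{tr}\theta(u))\le-hm+2h\kappa<0,$$
and $q\mid D(\theta(u))$. ∎

*End of the proof of Theorem B.* Take a finite presentation of the group $Q$ of Lemma 7 whose generators include the $a_p$ and $b$. Let $\Phi$ be the free group on these generators. Apply Lemma 8 twice, to obtain

* $\theta_1$, with $I=\{a_p:p\in P\}$ and $n_{a_p}=p$;
* $\theta_2$, with $I=\{b\}$ and $n_b=1$.

Mihailova's fibre product
$$H=\{(u,v)\in\Phi\times\Phi: u=v\text{ in }Q\}$$
is generated by the pairs $(x,x)$ for generators $x$ and $(R,1)$ for relators $R$. So
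$$M=\{\theta_1(u)\oplus\theta_2(v)\oplus 1_{r-4}:(u,v)\in H\}\le\mathrm{GL}_r(\mathbb Q)$$
is finitely generated. The value of $D$ on the element given by $(u,v)$ is $D(\theta_1(u))\,D(\theta_2(v))$.

Suppose that this value is prime to $q$. By Lemma 8, $u$ is conjugate to some $a_{p_1}\cdots a_{p_k}$, and $v$ is conjugate to some $b^j$ with $j\ge0$. The value is then $p_1\cdots p_k$. Since $u=v$ in $Q$, Lemma 7 shows that it lies in $S$.

Conversely, let $n=p_1\cdots p_k\in S$ and put $u=a_{p_1}\cdots a_{p_k}$. By Lemma 7 there are $h\in\Phi$ and $j\ge0$ with $(u,hb^jh^{-1})\in H$. This pair gives the value $n$.

Thus $S=\{n\in D(M):q\nmid n\}$, and Proposition 2 provides the required GBS group.

For the last assertion, let $J$ be a recursively enumerable, non-recursive set of primes. Take $q=3$ and $S=\{2^{jk}:j\in J,\ k\ge0\}$. For a prime $j$, the number $2^j$ is a scale of the resulting group if and only if $j\in J$. So the scale set is not recursive. ∎

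## 6. The auxiliary prime is necessary

**Proposition 9.** *Let $G$ be the completion of a GBS group of finite rank. There is an element $g\in G$ such that $s(g)s(g^{-1})$ is divisible by every prime in $\pi(s(G))$.*

If $\pi(s(G))$ has three elements, then $s(g)$ or $s(g^{-1})$ has two distinct prime factors. So $\{2^j,3^j,5^j:j\ge0\}$ is not a scale set in any finite rank, although Theorem A realises it on $T_6$.

*Proof.* Let $M=\{\rho(\gamma)\oplus(\rho(\gamma)^{-1})^{\mathsf T}:\gamma\in\Gamma\}$. By Proposition 2, the value of $D$ on the element given by $\gamma$ is $s(\gamma)s(\gamma^{-1})$.

We use two observations about $g\in M$.

* The condition $p\mid D(g)$ is $p$-adically open and is preserved by taking positive powers.
* If $p\nmid D(g)$, then all eigenvalues of $g$ are $p$-adic units. So $g$ stabilises a $\mathbb Z_p$-lattice, and $g^{k!}\to1$ $p$-adically.

We argue by induction on the number of primes. Suppose that $D(g)$ is divisible by all primes in a finite set $P'$ but not by the prime $\ell\in\pi(s(G))$. Choose $h\in M$ with $\ell\mid D(h)$.

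For $p\in P'$, let $\Lambda_p$ be the exterior power whose degree is the number of eigenvalues of $g$ with $|\cdot|_p>1$. Then $\Lambda_pg$ has a simple eigenvalue $\lambda_p\in\mathbb Q_p$ whose absolute value exceeds $1$ and exceeds that of every other eigenvalue. So $\lambda_p^{-k}\Lambda_pg^k$ converges to a rank-one projection $\Pi_p$.

The rational matrices $B$ with $\operatorname{tr}(\Pi_pB)=0$ form a $\mathbb Q$-subspace that does not contain the identity. Choose a prime $\ell'\nmid D(h)$. This subspace is closed in the $\ell'$-adic topology on rational matrices, and $h^{k!}\to1$ in that topology. After replacing $h$ by a positive power, we may therefore assume that $\operatorname{tr}(\Pi_p\Lambda_ph)\ne0$ for all $p\in P'$.

Now $|\operatorname{tr}\Lambda_p(g^{k!}h)|_p\to\infty$ for each $p\in P'$. Up to sign, this trace is a coefficient of the characteristic polynomial of $g^{k!}h$. Also $g^{k!}h\to h$ $\ell$-adically. For large $k$, the number $D(g^{k!}h)$ is therefore divisible by every prime in $P'\cup\{\ell\}$. ∎
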